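\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\near}{near}

\begin{document}

\title{The exact exponent of flood-filling games on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The game Flood-It asks for the shortest sequence of flooding operations that makes a coloured graph monochromatic. It is known to be solvable in polynomial time with two colours, and NP-hard with three or more. We determine its complexity for every fixed number $c \geq 3$ of colours, up to the precision of the power of $n$ in the exponent. On an arbitrary graph with $n$ vertices, both the fixed and the free game can be solved in time $\exp(n^{(c-2)/(c-1)} (\log n)^{O(1)})$, and so can the problem of linking any given set of vertices. Under the Satisfiability Hypothesis of Stearns and Hunt, the exponent $(c-2)/(c-1)$ cannot be reduced, even on trees. Thus the game is subexponential on all graphs, but becomes strictly harder with each additional colour.
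\end{abstract}

\section{Introduction}

Flood-It is a game for one player, whose complexity was first investigated by Arthur, Clifford, Jalsenius, Montanaro and Sach \cite{arthur,clifford}. It is played on a connected graph with coloured vertices. In one move the player selects a monochromatic component and changes its colour, which may merge it with some of its neighbours. The graph is \emph{flooded} when only one component remains. For a fixed set of $c$ colours, we study three problems.
\begin{itemize}
\item $c$-FREE-FLOOD-IT asks for the least number of moves that flood the graph.
\item $c$-FIXED-FLOOD-IT asks the same when every move must be played in the component of a given vertex, the \emph{pivot}.
\item $c$-LINKING-FLOOD-IT asks for the least number of free moves that bring a given set $U$ of vertices, of any size, into one monochromatic component.
\end{itemize}

With two colours, the free game is polynomially solvable on all graphs \cite{clifford,lagoutte,general}. With three, both games are NP-hard on square boards \cite{clifford}, and hardness persists on trees \cite{fellows,lagoutte}. Meeks and Scott \cite{general} proved that four colours give NP-hardness on $3 \times n$ boards. They also showed how to link two vertices optimally in any graph, and asked about larger sets. They later \cite{spanning} solved the linking problem in polynomial time for sets of bounded size, and the free game in time polynomial in the number of connected subgraphs.

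Most subsequent algorithms restrict the graph or a parameter of it; see for example \cite{belmonte,jewelry,rosenke}. Very recently, Zhou \cite{zhou} solved the three-colour free game in polynomial time on boards of any fixed height. For general graphs, however, we know of no earlier algorithm for either game that runs in time $\exp(n^{1-\varepsilon})$, even with three colours.

We show that such algorithms exist for every $c$, and we find the best exponent. Throughout, we write
$$\gamma = \frac{c-2}{c-1}.$$
Our results, for each fixed $c \geq 3$ and graphs with $n$ vertices, are as follows.
\begin{itemize}
\item $c$-FIXED-FLOOD-IT can be solved on arbitrary graphs in time $\exp(O(n^{\gamma} \log n))$.
\item $c$-FREE-FLOOD-IT and $c$-LINKING-FLOOD-IT can be solved on arbitrary graphs in time $\exp(O(n^{\gamma} \log^4 n))$.
\item Unless the Satisfiability Hypothesis fails, none of these problems can be solved in time $\exp(O(n^{\gamma - \varepsilon}))$ for any $\varepsilon > 0$, even on trees with just one vertex of degree more than two.
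\end{itemize}
The exponents for three, four and five colours are therefore $1/2$, $2/3$ and $3/4$. For $c=2$ the formula gives $0$, in agreement with the known polynomial algorithms. The algorithms are deterministic and unconditional, and the graphs may be dense.

The \emph{Satisfiability Hypothesis} \cite{stearns} states that CNF-SAT on inputs of length $N$ has no deterministic algorithm running in time $O(2^{N^{1-\varepsilon}})$, for any $\varepsilon>0$. By the standard reduction, it is equivalent to the same statement for 3-SAT with $N$ clauses. It is weaker than the Exponential Time Hypothesis, and is unaffected by the recently announced refutations of that hypothesis; see \cite{mit}.

The fixed game is subexponential because it has few reachable positions. The free game may have exponentially many, and most of our work concerns this case. The key step is an exchange argument (Lemma \ref{exchange}): close to any area built during optimal play, the moves made outside that area form a bounded number of nested sequences, apart from a small set of exceptions. Each such sequence can be compressed without changing its local effect, and this leads to a dynamic program with few states.

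Several of our tools come from earlier work. We use the equivalence between flooding and painting, due to Rosenke and Scheibner \cite{rosenke}. Our dynamic program extends the join-and-recolour recursion of Meeks and Scott \cite{general,spanning}. Zhou \cite{zhou} also works with a tree of strokes, and compresses its two-coloured paths. Our way of counting colour sequences is similar in spirit to the bound on the index of Simon's congruence by Karandikar, Kufleitner and Schnoebelen \cite{kks}, and we use the standard technique of ball growing \cite{leighton}. Finally, our lower bound follows \cite{clifford,fleischer,general} in encoding a common supersequence problem, and uses the idea from \cite{clifford} of repeating a gadget to make free moves unprofitable.

Section \ref{notation} contains definitions. We treat the fixed game in Section \ref{fixed} and the free game in Section \ref{free}, and prove the lower bound in Section \ref{lower}.

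\section{Notation and Definitions}
\label{notation}

Let $G=(V,E)$ be a connected graph on $n$ vertices, with a colouring $\omega$ from a colour-set $C$ of size $c \geq 3$. Implicit constants may depend on $c$. Contracting monochromatic components does not affect the game, so we take $\omega$ to be proper. For $X \subseteq V$, we write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X] = X \cup N(X)$. For nonempty $U \subseteq V$, let $m(U)$ be the least number of free moves that link $U$. Note that $m(U) \leq n-1$.

A \emph{word} is a finite sequence of colours, and $\lambda$ is the empty word. We write $\sigma \preceq \tau$ if $\sigma$ is a subsequence of $\tau$. A word is \emph{alternating} if it uses at most two colours and no two consecutive letters are equal. For $P \subseteq C$, a \emph{$P$-round} is a word whose set of letters is exactly $P$. Any word over $P$ can be \emph{split greedily}, from the left, into minimal $P$-rounds and a remainder. The remainder omits some colour of $P$, and so does each minimal round once its last letter is removed.

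A \emph{stroke} is a pair $(X,d)$, where $X \subseteq V$ is connected and $d \in C$. A \emph{painting} of a connected set $A$ is a sequence of strokes whose sets have union $A$, such that the \emph{first} stroke containing any $v \in A$ has colour $\omega(v)$. Applied in reverse order, these strokes produce the colouring $\omega|_A$.

\begin{lma}[\cite{spanning,rosenke}]
\label{painting}
If a connected set $A \supseteq U$ has a painting with $s$ strokes, then $m(U) \leq s-1$.
\end{lma}

This combines two known results. By \cite[Theorem 6]{rosenke}, the graph $G[A]$, considered in isolation, can be flooded in $s-1$ moves. By \cite[Section 3]{spanning}, linking the vertices of a connected subgraph inside $G$ takes no more moves than flooding that subgraph in isolation.

A \emph{plan} is a rooted tree in which each node $x$ has a connected \emph{region} $R_x \subseteq V$ and a colour $\col(x)$, and is of one of three kinds.
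\begin{itemize}
\item A \emph{leaf} has region $\{v\}$ and colour $\omega(v)$, for some $v \in V$.
\item A \emph{join} has two children, both of the same colour as itself. Its region is the union of their regions, which may overlap.
\item A \emph{recolouring} has one child, with the same region as itself. We call the colour of the child its \emph{old colour}.
\end{itemize}
The \emph{cost} of a plan is its number of recolourings. The \emph{history} $h(x)$ of a node $x$ is the word formed by the colours of the recolourings strictly above $x$, read from $x$ towards the root. The \emph{stroke of} a recolouring $y$ consists of $R_y$ and the old colour of $y$. Since joins preserve colours, we have the following property.
\begin{quote}
$(*)$ If $v \in R_x$, and no recolouring in the subtree rooted at $x$ has $v$ in its region, then $\omega(v) = \col(x)$.
\end{quote}

\begin{lma}
\label{plan}
If a plan has cost $k$ and the region of its root contains $U$, then $m(U) \leq k$.
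\end{lma}

\begin{proof}
List the strokes of the recolourings so that each follows all those below it, and finish with $(R_r, \col(r))$, where $r$ is the root. By $(*)$ this is a painting of $R_r$, and Lemma \ref{painting} applies.
\end{proof}

\section{$c$-FIXED-FLOOD-IT is solvable in subexponential time}
\label{fixed}

A \emph{position} in the fixed game is the vertex set $F$ of the monochromatic component containing the pivot. All other vertices still have their initial colours, so playing the colour $d$ adds $N(F) \cap \omega^{-1}(d)$ to $F$. We bound the number of positions by induction on the number of colours played. Set $\gamma_p = (p-2)/(p-1)$.

\begin{lma}
\label{positions}
Let $F$ be a position, let $P \subseteq C$ have size $p \geq 2$, and let $1 \leq k \leq n$. Then moves with colours in $P$ lead from $F$ to at most $n^{O(k^{\gamma_p})}$ positions $F'$ with $|F' \setminus F| \leq k$.
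\end{lma}

\begin{proof}
If $p=2$ then, after discarding moves that gain nothing, we are left with an alternating word of length at most $k$. There are at most $2k+1$ of these.

Suppose $p \geq 3$, and take a word over $P$ that leads from $F$ to $F'$. Split it greedily into $r$ rounds and a remainder. For $0 \leq i \leq r$, let $F_i$ be the position after $i$ rounds, and let $X_i = N(F_i) \cap \omega^{-1}(P)$. The set $F_i$ is determined by $F$ and $X_i$: it consists of the vertices accessible from $F$ by walks whose subsequent vertices lie in $\omega^{-1}(P) \setminus X_i$. Moreover, for $i<r$ the next round plays every colour of $P$, so $X_i \subseteq F_{i+1} \setminus F_i$.

Let $j$ be the largest index with $|X_j| \leq k^{\gamma_p}$, or $0$ if there is none. There are $n^{O(k^{\gamma_p})}$ possibilities for $F_j$. The sets $X_i$ with $j<i<r$ are disjoint subsets of $F' \setminus F$, each of size more than $k^{\gamma_p}$. Hence $F'$ is obtained from $F_j$ by playing
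$$t = r-j+1 \leq k^{1/(p-1)} + 2$$
segments, each of which consists of moves using at most $p-1$ colours followed by at most one further move.

Let $k_i$ be the number of vertices gained in the $i^{th}$ segment, or $1$ if none is gained, so that $\sum_i k_i = O(k)$. There are $n^{O(t)}$ choices for the numbers $k_i$, the omitted colours and the further moves, and $t = O(k^{\gamma_p})$. Given these choices and $F_j$, the inductive hypothesis leaves $n^{O(s)}$ possibilities for $F'$, where $s = \sum_i k_i^{\gamma_{p-1}}$. By concavity,
$$s = O\bigl(t^{1/(p-2)} k^{(p-3)/(p-2)}\bigr) = O(k^{\gamma_p}),$$
since $\frac{1}{(p-1)(p-2)} + \frac{p-3}{p-2} = \frac{p-2}{p-1}$.
\end{proof}

\begin{thm}
\label{fixed-thm}
$c$-FIXED-FLOOD-IT can be solved on arbitrary graphs in time $\exp(O(n^{\gamma} \log n))$.
\end{thm}

\begin{proof}
By Lemma \ref{positions} with $P=C$ and $k=n$, only $n^{O(n^{\gamma})}$ positions are reachable from the initial one. Perform a breadth-first search among them.
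\end{proof}

\section{An algorithm for the free game}
\label{free}

In this section we compute $m(U)$ for an arbitrary set $U$; the case $U=V$ is $c$-FREE-FLOOD-IT. We first cut the graph into pieces of small diameter, and show that histories can be compressed without changing their effect within a piece. We then examine the structure of an optimal plan, before describing the dynamic program.

We may assume that $|U| \geq 2$ and that $n$ is larger than any given constant. Set
$$\rho = \lceil n^{1/(c-1)} \rceil,$$
so that $\rho$, $\rho^{c-2}$ and $n/\rho$ are all $O(n^{\gamma})$.

\subsection{Pieces and reduced words}

\begin{lma}
\label{separator}
We can find in polynomial time a set $Z \subseteq V$, meeting $U$ and of size $O(n^{\gamma} \log^2 n)$, such that for every $P \subseteq C$ each component of $G[\omega^{-1}(P) \setminus Z]$ has diameter less than $\rho$.
\end{lma}

\begin{proof}
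Begin with $Z$ consisting of one vertex of $U$. Suppose that, for some $P$, a component $K$ of $G[\omega^{-1}(P) \setminus Z]$ has two vertices at distance at least $\rho$ in $K$. The balls in $K$ of radius $t = \lfloor (\rho-1)/2 \rfloor$ about them are disjoint, so one of these balls, say that about $v$, has at most $|K|/2$ vertices.

Let $b_i$ be the size of the ball in $K$ of radius $i$ about $v$. Some $i<t$ satisfies $b_{i+1} \leq n^{1/t} b_i$. Add to $Z$ the vertices at distance exactly $i+1$ from $v$ in $K$. There is at least one of them, and there are $O(b_i \rho^{-1} \log n)$. Divide this cost equally among the $b_i$ pairs $(u,P)$ with $u$ in the ball of radius $i$. For each such pair, the component of $G[\omega^{-1}(P) \setminus Z]$ containing $u$ has at least halved in size, so no pair is charged more than $\log_2 n$ times. Repeating this step for as long as possible gives $|Z| = O(2^c n \rho^{-1} \log^2 n)$.
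\end{proof}

Fix such a set $Z$, and call the components of $G-Z$ \emph{pieces}. Taking $P=C$, we see that for any piece $K$ the vertices of $N[K]$ are pairwise at distance at most $\rho+1$ in $G$.

A \emph{claim} is a pair $(u,\sigma)$ consisting of a vertex and a word. Informally, it asserts that the component of $u$ will receive the colours of $\sigma$ in order. The claim $(u,\sigma)$ \emph{reaches} $v$ if there is a walk $u,u_1,\ldots,u_\ell = v$, with $\ell \geq 0$, such that
$$u_1,\ldots,u_\ell \notin Z \quad \text{and} \quad \omega(u_1) \cdots \omega(u_\ell) \preceq \sigma.$$

We say that a colour $a$ is \emph{redundant before} a word $\varphi$ if either $\varphi$ begins with $a$, or, for some set $P$ containing $a$, the word $\varphi$ begins with $\rho$ consecutive $P$-rounds. Define the \emph{reduction} of a word by $\red(\lambda) = \lambda$ and
\[
\red(a\sigma) = \begin{cases}
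\red(\sigma) & \text{if $a$ is redundant before $\red(\sigma)$,} \\
a \red(\sigma) & \text{otherwise.}
\end{cases}
\]

\begin{lma}
\label{reduction}
For every vertex $u$ and word $\sigma$, the claims $(u,\sigma)$ and $(u,\red(\sigma))$ reach the same vertices. Moreover, $\red(\sigma)$ is a concatenation of at most $(3\rho)^{c-2}$ alternating words.
\end{lma}

\begin{proof}
We prove the first statement by induction on $|\sigma|$, for all $u$ simultaneously. The claim $(u,a\sigma)$ reaches $v$ exactly when $v$ is reached by $(u,\sigma)$, or by $(u_1,\sigma)$ for some neighbour $u_1 \notin Z$ of $u$ with colour $a$. By induction, therefore, $(u,a\sigma)$ and $(u,a\varphi)$ reach the same vertices, where $\varphi = \red(\sigma)$.

It remains to show that, if $a$ is redundant before $\varphi$, then $(u,\varphi)$ reaches every vertex $v$ reached by $(u,a\varphi)$. Take a walk $u,u_1,\ldots,u_\ell=v$ and a matching of its colours into $a\varphi$. We may assume that $u_1$ is matched to the initial $a$. If $\varphi$ begins with $a$ then, as $\omega$ is proper, this second $a$ is unused, and we can match $u_1$ to it instead. Otherwise $\varphi = \pi \varphi'$, where $\pi$ consists of $\rho$ $P$-rounds and $a \in P$. The vertices $u_1,\ldots,u_j$ that are matched into $a\pi$ lie in one component of $G[\omega^{-1}(P) \setminus Z]$. Replace them by a shortest $u_1$-$u_j$ path in that component. This path has at most $\rho$ vertices, so its colours form a subsequence of $\pi$, as required.

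For the second statement, note that no letter of $\red(\sigma)$ is redundant before the part of the word that follows it. Let $f(p)$ be the largest number of alternating words needed to form a factor of $\red(\sigma)$ that uses at most $p$ colours. Consecutive letters differ, so $f(2) \leq 1$. If $|P| = p \geq 3$, then a factor over $P$ splits greedily into at most $\rho$ rounds and a remainder, since otherwise its first letter would be redundant. Hence $f(p) \leq (\rho+1) f(p-1) + \rho$, which gives $f(c) \leq (3\rho)^{c-2}$.
\end{proof}

We shall need to list sets of claims whose words share most of their letters. Call a set $X$ of claims \emph{$L$-simple} if $|X| \leq L$ and there are words $\psi_0 = \lambda, \psi_1, \ldots, \psi_L$, each of length at most $n$, with the following properties.
\begin{itemize}
\item For $i \geq 1$, the word $\psi_i$ consists of a (possibly empty) alternating word followed by a suffix of some $\psi_j$ with $j<i$.
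\item Every word occurring in $X$ is a suffix of some $\psi_i$.
\end{itemize}
Each $\psi_i$ and each claim is specified by $O(\log (nL))$ bits, so the $L$-simple sets can be listed in time $(nL)^{O(L)}$. A subset of an $L$-simple set is $L$-simple, and the union of an $L$-simple set and an $L'$-simple set is $(L+L')$-simple.

\subsection{The structure of an optimal plan}

Take an optimal sequence of moves linking $U$, and let $A$ be the resulting monochromatic component containing $U$. As the sequence is played, we maintain a plan for each monochromatic component, starting with one leaf for each vertex. When a component $Q$ is given a new colour, we place a recolouring above its plan. We then join the result, one at a time, to the plans of the components $Q_1, Q_2, \ldots$ that merge with $Q$. For the join with $Q_i$, we select one edge between $Q$ and $Q_i$.

Let $\Pi$ be the plan obtained for $A$. Its cost is at most $m(U)$, and so equals $m(U)$ by Lemma \ref{plan}. Each vertex of $A$ corresponds to exactly one leaf of $\Pi$, with which we identify it. The edges selected at the joins of $\Pi$ form a spanning tree $T$ of $G[A]$, and every region induces a subtree of $T$.

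Call $s \in A$ a \emph{source} if $s \in Z$ or if the parent of the leaf $s$ is a recolouring. To each source we associate the claim
$$\kappa(s) = \bigl(s, \red(h(s))\bigr).$$

\begin{lma}
\label{sources}
If $v \in A$ lies in the piece $K$, then $\kappa(s)$ reaches $v$ for some source $s \in N[K]$.
\end{lma}

\begin{proof}
If $v$ is not a source, then $\{v\}$ was one of the components $Q_i$ at some move, and that move had colour $\omega(v)$. Thus $v$ has a neighbour $u \in A$ such that $\omega(v) h(v)$ is a suffix of $h(u)$. We repeat this argument until we meet a source $s$, which must happen because the histories get longer. The result is a walk $s,u_1,\ldots,u_\ell = v$ with $\omega(u_1) \cdots \omega(u_\ell) \preceq h(s)$, in which no $u_i$ is a source. In particular no $u_i$ is in $Z$, so $s \in N[K]$ and $(s,h(s))$ reaches $v$. Now apply Lemma \ref{reduction}.
\end{proof}

For a node $x$ of $\Pi$, let $B(x)$ be the set of vertices of $G$ at distance at most $\rho+1$ from $R_x$. Let $M(x)$ be the set of recolourings that lie outside the subtree rooted at $x$ and whose regions meet $B(x)$. The next lemma is where we use the optimality of $\Pi$. Its idea is that $B(x)$ can be absorbed with $O(\rho)$ extra moves, after which separate moves of the same colour that meet $B(x)$ can be combined.

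\begin{lma}
\label{exchange}
For every node $x$, there are $c$ paths descending from the root of $\Pi$ that together contain all but $O(\rho)$ members of $M(x)$.
\end{lma}

\begin{proof}
Fix $d \in C$, and let $M_d$ consist of the members of $M(x)$ with old colour $d$. Define the \emph{level} of a node $y$ to be the largest number of members of $M_d$ on a path descending from $y$, including $y$ itself. Let $H$ be the level of the root $r$. It suffices to show that
\begin{equation}
|M_d| \leq H + c(\rho+1) + 1,
\label{few}
\end{equation}
as we can then take one path for each colour.

Let $B_i$ be the set of vertices at distance at most $i$ from $R_x$. We form a sequence of strokes in four stages.
\begin{enumerate}
\item Take the strokes of the recolourings in the subtree rooted at $x$, from the bottom upwards, and then $(R_x, \col(x))$.
\item For $i = 1,\ldots,\rho+1$ in turn, and for each $e \in C$, take the stroke $\bigl(B_{i-1} \cup (B_i \cap \omega^{-1}(e)), e\bigr)$.
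\item For $j = 0,\ldots,H$ in turn, do the following. First, if $j \geq 1$, take a single stroke of colour $d$ whose set is the union of $B(x)$ with the regions of all members of $M_d$ of level $j$. Then take the strokes of the remaining recolourings of level $j$ outside the subtree rooted at $x$, from the bottom upwards.
\item Take the stroke $(A, \col(r))$.
\end{enumerate}
The combined strokes in the third stage have connected sets, because each of the regions involved meets the connected set $B(x)$. The first two stages cover $B(x)$. Every recolouring is dealt with after all the recolourings below it, since the nodes strictly below a member of $M_d$ have smaller level. By $(*)$, therefore, each stroke has the correct colour for all the vertices that it is the first to contain, and we have a painting of $A \cup B(x)$.

The number of strokes is $m(U) - |M_d| + H + c(\rho+1) + 2$. By Lemma \ref{painting} this is at least $m(U)+1$, which gives (\ref{few}).
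\end{proof}

Let $\near(x)$ be the set of sources in $B(x) \setminus R_x$.

\begin{lma}
\label{near}
There is an integer $L_0 = O(n^{\gamma} \log^2 n)$, depending only on $n$ and $c$, such that $\{\kappa(s): s \in \near(x)\}$ is $L_0$-simple for every node $x$.
\end{lma}

\begin{proof}
Every recolouring above a source $s \in \near(x)$ belongs to $M(x)$, since its region contains the vertex $s \in B(x) \setminus R_x$. The parents of the sources in $\near(x) \setminus Z$ are thus members of $M(x)$, no two of which lie on a common descending path. By Lemma \ref{exchange}, $|\near(x)| \leq |Z| + O(\rho)$.

For $y \in M(x)$, set $\psi_y = \red(\col(y) h(y))$. The word in $\kappa(s)$ is either empty or equal to $\psi_y$, where $y$ is the lowest recolouring above $s$. It therefore suffices to generate all the words $\psi_y$, each of which has length less than $n$.

If $y \in M(x)$ and $y'$ is the next recolouring above $y$, then $y' \in M(x)$, and $\psi_y$ is either $\psi_{y'}$ or $\col(y) \psi_{y'}$. So on each of the $c$ paths from Lemma \ref{exchange}, all the words $\psi_y$ are suffixes of the lowest one. By Lemma \ref{reduction}, that word can be generated in $(3\rho)^{c-2}$ steps. The other $O(\rho)$ words can then be generated from the top downwards, with one step each.
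\end{proof}

\subsection{The dynamic program}

An \emph{arrangement} is a linearly ordered set $Z'$, with $U \cap Z \subseteq Z' \subseteq Z$, such that every piece meeting $U$ has a neighbour in $Z'$. The \emph{owner} of a piece with a neighbour in $Z'$ is its first such neighbour. For $z \in Z'$, let $D(z)$ be the set of vertices of $U$ that lie in pieces owned by $z$. Each vertex of $U$ then belongs to $Z'$ or to some $D(z)$.

Fix an arrangement, and set $L = (\lceil \log_2 n \rceil + 2) L_0$, where we take $L_0 \geq (3\rho)^{c-2}$. A \emph{state} is a tuple $(d,\varphi,Y,I,J)$ in which
\begin{itemize}
\item $d \in C$ and $Y \subseteq Z'$,
\item $\varphi$ is a word of length at most $n$ that is a concatenation of at most $L$ alternating words, and
\item $I$ and $J$ are $L$-simple sets of claims.
\end{itemize}
A state describes an area of colour $d$ that will later receive the colours of $\varphi$. The area promises the claims in $I$, may assume the claims in $J$, and is responsible for the pieces owned by $Y$. We \emph{derive} states, with costs, by three rules.
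\begin{description}
\item[Leaf.] For $v \in V$, the state $(\omega(v),\varphi,Y,I,J)$ is derived at cost $0$ if $Y \subseteq \{v\}$, $I \subseteq \{(v,\varphi),(v,\lambda)\}$, and for $z \in Y$ every vertex of $D(z)$ is reached by a claim in $J \cup \{(v,\varphi)\}$.
\item[Recolouring.] If $(d',\varphi',Y,I,J)$ is derived at cost $k$ and $\varphi' \preceq d\varphi$, then $(d,\varphi,Y,I,J)$ is derived at cost $k+1$.
\item[Join.] Suppose $(d,\varphi,Y_i,I_i,J_i)$ is derived at cost $k_i$ for $i=1,2$, and some vertex occurring in $I_1$ is adjacent to some vertex occurring in $I_2$. Then $(d,\varphi,Y_1 \cup Y_2,I,J)$ is derived at cost $k_1+k_2$, provided that
$$I \subseteq I_1 \cup I_2, \qquad J_1 \subseteq J \cup I_2, \qquad J_2 \subseteq J \cup I_1.$$
\end{description}
The states of the form $(d,\lambda,Z',\emptyset,\emptyset)$ are \emph{final}. The next two lemmas show that $m(U)$ is the least cost of a final state, taken over all arrangements.

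\begin{lma}
\label{sound}
If, for some arrangement, a final state is derived at cost $k$, then $m(U) \leq k$.
\end{lma}

\begin{proof}
A derivation of a state $(d,\varphi,Y,I,J)$ at cost $k$ yields a plan of cost $k$ and root colour $d$, with one node for each application of a rule. Say that a claim $(u,\psi)$ is \emph{granted} if this plan has a leaf $x$ with region $\{u\}$ and $\psi \preceq h(x)\varphi$. By induction on the derivation, the following statements hold.
\begin{enumerate}
\item Every claim in $I$ is granted, and the region of the root contains $Y$.
\item For $z \in Y$, every vertex of $D(z)$ is reached by a claim that is granted or belongs to $J$.
\end{enumerate}
Both are immediate for a leaf. At a recolouring, granted claims stay granted because $h(x)\varphi' \preceq h(x) d \varphi$. At a join, the first statement shows that the two regions have connected union, so we do obtain a plan. It also shows that every claim in $I_1 \cup I_2$ is granted, and hence that every claim in $J_1 \cup J_2$ is granted or belongs to $J$.

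Now consider the plan for a final state, and suppose $v \in U$ is not in the region of the root. Then $v \notin Z'$, so $v$ is reached by a granted claim. Thus there are a leaf $x$ with region $\{u\}$ and a walk $u,u_1,\ldots,u_\ell = v$ such that $\omega(u_1) \cdots \omega(u_\ell) \preceq h(x)$. Choose recolourings $y_1,\ldots,y_\ell$ above $x$, in ascending order, with $\col(y_i) = \omega(u_i)$. For each $i$ in turn, insert immediately above $y_i$ a join with a new leaf for $u_i$, and add $u_i$ to all regions above it. The regions remain connected, and neither the cost nor the history of any existing node changes. After doing this for every such $v$, we can apply Lemma \ref{plan}.
\end{proof}

\begin{lma}
\label{complete}
For some arrangement, a final state is derived at cost at most $m(U)$.
\end{lma}

\begin{proof}
Draw the optimal plan $\Pi$ so that, at each join, the region of the left child is at least as large as that of the right child. Let $Z' = Z \cap A$, ordered as the leaves appear from left to right. This is an arrangement, because $A$ is connected, contains $U$ and meets $Z$.

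For $z \in Z'$, let $S(z)$ be the set of sources that lie in $N[K]$ for some piece $K$ owned by $z$. These sources are all within distance $\rho+1$ of $z$, and by Lemma \ref{sources} their claims reach every vertex of $D(z)$.

Let $T^*$ be the smallest subtree of $T$ that contains all the sources. To each node $x$ whose region meets $T^*$, we assign the tuple
$$\Sigma_x = \bigl(\col(x), \ \red(h(x)), \ Z' \cap R_x, \ I_x \cup I'_x, \ J_x\bigr),$$
where
\begin{align*}
I_x &= \{\kappa(s) : s \in S(z) \cap R_x \text{ for some } z \in Z' \setminus R_x\}, \\
I'_x &= \{(v,\lambda) : v \in R_x \text{ is incident with an edge of $T^*$ that leaves } R_x\}, \\
J_x &= \{\kappa(s) : s \in S(z) \setminus R_x \text{ for some } z \in Z' \cap R_x\}.
\end{align*}

We first check that $\Sigma_x$ is a state. The word $\red(h(x))$ is admissible by Lemma \ref{reduction}. Every source occurring in $J_x$ belongs to $\near(x)$, so $J_x$ is $L_0$-simple by Lemma \ref{near}.

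Next consider an edge $vw$ of $T^*$ with $v \in R_x$ and $w \notin R_x$. By the minimality of $T^*$, the component of $T^* - vw$ containing $w$ includes a source; let $s$ be one closest to $w$ in $T^*$. The interior of the $v$-$s$ path in $T^*$ contains no source, so it is empty or lies in a single piece. Hence $s \in B(x)$. Since $R_x$ induces a subtree of $T$, the components arising from different edges $vw$ are disjoint from $R_x$ and from each other. Therefore $|I'_x| \leq |\near(x)|$, and $I'_x$ is $L_0$-simple.

Now let $\kappa(s) \in I_x$. Then $s \in R_x \cap N[K]$ for some piece $K$ whose owner $z$ is not in $R_x$, and there are two cases.
\begin{itemize}
\item Suppose that $R_x$ meets $N(K)$. As $z$ is the first neighbour of $K$ in $Z'$, it lies to the left of all of $R_x$. So $z \in R_y$, where $y$ is the left child of a join at which the path from the root to $x$ turns right, and $s \in \near(y)$. Each right turn at least halves the size of the region, so there are at most $\log_2 n$ such nodes $y$.
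\item Otherwise, the connected set $R_x$ is contained in $K$. Then $K$ and $z$ are determined by $x$, and $s \in \near(z)$.
\end{itemize}
By Lemma \ref{near}, it follows that $I_x \cup I'_x$ is $L$-simple, and so $\Sigma_x$ is a state.

We now show by induction that $\Sigma_x$ is derived at no more than the cost of the subtree rooted at $x$. If $x$ is a leaf $v$, the leaf rule applies: when $v \in Z'$, the claim of each source in $S(v)$ is either $(v,\red(h(v)))$ or a member of $J_x$. If $x$ is a recolouring with child $y$, then $R_y = R_x$ and $\red(h(y)) \preceq \col(x) \red(h(x))$, so the recolouring rule applies.

Finally, let $x$ be a join with children $y$ and $y'$, and note that all three nodes have the same colour and history. If $R_{y'}$ does not meet $T^*$, then it contains no source and $\Sigma_x = \Sigma_y$; the same holds with $y$ and $y'$ exchanged. If both regions meet $T^*$, then the edge selected at $x$ belongs to $T^*$, and its ends occur in $I'_y$ and $I'_{y'}$. Directly from the definitions,
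$$I_x \subseteq I_y \cup I_{y'}, \quad I'_x \subseteq I'_y \cup I'_{y'}, \quad J_y \subseteq J_x \cup I_{y'}, \quad J_{y'} \subseteq J_x \cup I_y,$$
so the join rule applies.

The state assigned to the root is final, and $\Pi$ has cost $m(U)$.
\end{proof}

\begin{thm}
\label{free-thm}
$c$-LINKING-FLOOD-IT and $c$-FREE-FLOOD-IT can be solved on arbitrary graphs in time $\exp(O(n^{\gamma} \log^4 n))$.
\end{thm}

\begin{proof}
Compute $Z$ using Lemma \ref{separator}. There are $n^{O(|Z|)}$ arrangements, and for each of them there are $n^{O(L)}$ states, where $L = O(n^{\gamma} \log^3 n)$. Each instance of a rule can be checked in polynomial time. By applying the rules until nothing new is obtained, we find all pairs consisting of a state and a cost less than $n$ at which it is derived, in time polynomial in the number of states. By Lemmas \ref{sound} and \ref{complete}, the least cost found for a final state is $m(U)$.
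\end{proof}

An optimal sequence of moves can be found within the same time bound, by repeatedly testing which next move reduces the optimum.

\section{A matching lower bound on trees}
\label{lower}

A \emph{spider} is a tree formed from paths, its \emph{legs}, attached to a common \emph{centre}. We prove the following result.

\begin{thm}
\label{lower-thm}
Let $c \geq 3$ and $\varepsilon>0$. Under the Satisfiability Hypothesis, neither $c$-FIXED-FLOOD-IT nor $c$-FREE-FLOOD-IT can be solved on spiders with $n$ vertices in time $\exp(O(n^{\gamma-\varepsilon}))$.
\end{thm}

Let $\Phi$ be a 3-SAT formula with $q$ clauses and at most $3q$ variables. By repeating literals, we may assume that every clause has exactly three. We encode an assignment in a sequence of moves, using the colours $3,\ldots,c$ as nested separators. A leg representing a clause can then skip over large parts of the sequence using few vertices.

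\subsection{The construction}

Let $C = \{1,\ldots,c\}$ and $b = \lceil (3q)^{1/(c-2)} \rceil$. Set $b_k = b$ for $3 \leq k < c$, and $b_c = 3b+2$. Define $\mathcal{W}_2 = \{12, 21\}$ and, for $3 \leq k \leq c$,
$$\mathcal{W}_k = \{ w_1 \, k \, w_2 \, k \cdots w_{b_k} \, k \ : \ w_1,\ldots,w_{b_k} \in \mathcal{W}_{k-1}\}.$$
All words in $\mathcal{W}_c$ have the same length $\ell = O(q)$. They differ only in their \emph{slots}, the places where a member of $\mathcal{W}_2$ is inserted. We read a slot as true if it contains $12$, and false if it contains $21$.

Deleting every $2$ from a word of $\mathcal{W}_c$ always gives the same word $\alpha_1$. Similarly, deleting every $1$ gives a word $\alpha_2$.

\begin{lma}
\label{format}
Every common supersequence of $\alpha_1$ and $\alpha_2$ has length at least $\ell$, and those of length $\ell$ are exactly the words in $\mathcal{W}_c$.
\end{lma}

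\begin{proof}
A common supersequence contains each colour at least as often as a word of $\mathcal{W}_c$ does. If its length is $\ell$ then these counts are equal, so deleting its $2$s leaves precisely $\alpha_1$, and deleting its $1$s leaves precisely $\alpha_2$. It thus has one $1$ and one $2$ in each slot, and agrees with the words of $\mathcal{W}_c$ elsewhere. The converse is clear.
\end{proof}

A word $w_1 c \cdots w_{3b+2} c \in \mathcal{W}_c$ consists of $3b+2$ \emph{blocks} $w_p c$, each with $b^{c-3}$ slots. Any $b$ blocks therefore contain at least $3q$ slots. We make three copies of each variable of $\Phi$, and give them their own slots: the first copies in blocks $1,\ldots,b$, the second in blocks $b+2,\ldots,2b+1$, and the third in blocks $2b+3,\ldots,3b+2$.

Form a new formula $\Phi'$ by letting the $j^{th}$ literal of each clause refer to the $j^{th}$ copy of its variable. Add clauses with two literals which force the first and second copies of each variable to be equal, and likewise the second and third. Then $\Phi'$ has $O(q)$ clauses, and is satisfiable if and only if $\Phi$ is. The literals of any one clause refer to blocks whose indices differ by at least two.

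Next we define a \emph{test} for each literal. Within its block, the slot of the literal has an address $(i_3,\ldots,i_{c-1})$, where $i_k$ indicates which of the $b$ words from $\mathcal{W}_{k-1}$ contains it. Let $t_2 \in \mathcal{W}_2$ be the value of the slot that makes the literal true, and set
$$t_k = (1k)^{i_k-1} \, t_{k-1} \, k \, (1k)^{b-i_k} \qquad (3 \leq k < c).$$
The test is the word $t = t_{c-1}$, which has length $O(b)$. It has two properties, for all $w,w' \in \mathcal{W}_{c-1}$.
\begin{enumerate}
\item[(a)] We have $t \preceq w$ if and only if the slot of $w$ with this address contains $t_2$.
\item[(b)] We have $t \preceq ww'$.
\end{enumerate}
For (a), note that $t_k$ and each word of $\mathcal{W}_k$ contain exactly $b$ letters $k$, which must be matched in order. Every word in $\mathcal{W}_{k-1}$ contains a $1$, so the only remaining condition is that $t_{k-1}$ fits into the $i_k^{th}$ part, and (a) follows by induction. The same argument shows that deleting either letter of $t_2$ from $t$ leaves a subsequence of every word in $\mathcal{W}_{c-1}$. Cutting $t$ between these two letters gives (b).

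Consider a clause of $\Phi'$ whose literals refer to the blocks $p_1 < \cdots < p_r$ and have tests $t^{(1)},\ldots,t^{(r)}$. Its \emph{clause word} is
$$\beta = (1c)^{p_1-1} \, t^{(1)} c \, (1c)^{p_2-p_1-2} \, t^{(2)} c \, \cdots \, (1c)^{p_r-p_{r-1}-2} \, t^{(r)} c \, (1c)^{3b+2-p_r},$$
and has length $O(b)$.

\begin{lma}
\label{clause}
For $w \in \mathcal{W}_c$, we have $\beta \preceq w$ if and only if the assignment encoded by $w$ satisfies the clause.
\end{lma}

\begin{proof}
Append one arbitrary block to $w$, and match $\beta$ greedily from the left. Each factor $1c$ uses exactly one block. By (a) and (b), a factor $t^{(j)}c$ uses one block if $t^{(j)}$ fits into the block where it starts, and two blocks otherwise.

If the first $j-1$ literals are false then, by induction, $t^{(j)}$ starts in block $p_j$, and so its factor uses one block exactly when the $j^{th}$ literal is true. If all the literals are false, $\beta$ therefore uses $3b+3$ blocks. Otherwise, the factor of the first true literal uses only one block, and $\beta$ uses at most $3b+2$.
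\end{proof}

Let $G_\Phi$ be the spider whose centre has colour $c$, with one leg for each clause word, seven legs for $\alpha_1$ and seven legs for $\alpha_2$. Each leg spells out its word, starting next to the centre. This colouring is proper, and $G_\Phi$ has
$$O(\ell + qb) = O(q^{1+1/(c-2)}) = O(q^{1/\gamma})$$
vertices. In the fixed game, the pivot is the centre.

\subsection{Correctness}

Call a move \emph{central} if it is played in the component containing the centre. A sequence of central moves floods $G_\Phi$ exactly when its colours form a common supersequence of the words on the legs.

\begin{lma}
\label{sat=>strat}
If $\Phi$ is satisfiable, then $G_\Phi$ can be flooded with $\ell$ central moves.
\end{lma}

\begin{proof}
Play a word of $\mathcal{W}_c$ that encodes a satisfying assignment of $\Phi'$, and apply Lemmas \ref{format} and \ref{clause}.
\end{proof}

\begin{lma}
\label{strat=>sat}
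If $G_\Phi$ can be flooded with at most $\ell$ moves in the free game, then $\Phi$ is satisfiable.
\end{lma}

\begin{proof}
Take such a sequence of moves. Suppose that $j$ of them are not central, and let $\sigma$ be the word formed by the colours of the others, so that $|\sigma| \leq \ell-j$. Every non-central move is played inside a single leg.

We claim that, if a leg receives $i$ non-central moves, then deleting at most $3i$ letters from its word leaves a subsequence of $\sigma$. For each vertex $v$ of the leg, consider the move at which the edge from $v$ towards the centre becomes monochromatic. A non-central move accounts for at most two edges, so for all but at most $2i$ vertices $v$ this move is central. A central move accounts for at most one edge of the leg, and such edges occur in order along it. The colour of the move is then the current colour of $v$. This is $\omega(v)$, unless a non-central move has been played in the component of $v$. The components absorbed in this way are disjoint, so there are at most $i$ such exceptions. This proves the claim.

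For each of $\alpha_1$ and $\alpha_2$, one of the seven legs receives at most $j/7$ non-central moves. By the claim, inserting at most $6j/7$ letters into $\sigma$ gives a common supersequence of $\alpha_1$ and $\alpha_2$, of length at most $\ell - j/7$. Lemma \ref{format} forces $j=0$. Thus $\sigma$ is a common supersequence of all the legs, and $\sigma \in \mathcal{W}_c$. By Lemma \ref{clause}, it encodes a satisfying assignment of $\Phi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower-thm}]
By Lemmas \ref{sat=>strat} and \ref{strat=>sat}, in either game $G_\Phi$ can be flooded in $\ell$ moves if and only if $\Phi$ is satisfiable. The spider is constructed in polynomial time and has $O(q^{1/\gamma})$ vertices. We may assume $\varepsilon < \gamma$, and an algorithm running in time $\exp(O(n^{\gamma-\varepsilon}))$ would then decide 3-SAT in time $\exp(O(q^{1-\varepsilon/\gamma}))$, contrary to the hypothesis.
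\end{proof}

\section{Conclusions and open problems}

Under the Satisfiability Hypothesis, we have shown that the best running time for flooding a graph with $c \geq 3$ colours is $\exp(n^{(c-2)/(c-1)+o(1)})$. The answer is the same for the fixed game, the free game and the linking problem, and it is the same for spiders as for arbitrary graphs. Since the exponent tends to $1$, the hypothesis also rules out time $\exp(O(n^{1-\varepsilon}))$ when the number of colours is unbounded.

Our spiders need not be realisable on boards of bounded height, where the situation is different: with three colours the free game on such boards is polynomial \cite{zhou}, while with four it is NP-hard \cite{general}. Theorem \ref{free-thm} gives an upper bound for these boards, which we do not know to be tight.

\begin{prob}
For fixed $k \geq 3$ and $c \geq 4$, what is the best exponent for $c$-FREE-FLOOD-IT on $k \times n$ boards?
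\end{prob}

Both of our algorithms store a table whose size is comparable to their running time.

\begin{prob}
Can the exponent $(c-2)/(c-1)$ be attained using polynomial space?
\end{prob}

\end{document}
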